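# Non-vanishing for the tangent bundle of Fano manifolds with Picard number one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Fano manifold with Picard number one whose variety of minimal rational tangents is not dual defective. We prove that if $T_X$ is pseudo-effective, then some symmetric power of $T_X$ has a nonzero section. This settles the non-vanishing problem for all Fano threefolds with Picard number one and all Fano complete intersections. We also determine the multidegrees for which a general complete intersection has pseudo-effective tangent bundle.

## 1. Introduction

Let $X$ be a complex projective manifold of dimension $n$, and $\zeta$ the tautological class on the bundle $\mathbb PT^*X$ of lines in $T^*X$. One says that $T_X$ is *pseudo-effective* if $\zeta$ is. This is clearly the case when the algebra
$$S(X):=\bigoplus_{m\ge 0}H^0(X,\mathsf S^mT_X)=\mathcal O(T^*X)$$
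contains a nonconstant element. The *non-vanishing problem* asks for the converse. It is the analogue for $T_X$ of a conjecture of Höring and Peternell on cotangent bundles [HP]. Since $n\zeta$ is the anticanonical class of $\mathbb PT^*X$, it is also a case of anticanonical non-vanishing.

The converse fails for certain ruled surfaces, where $T_X$ contains a nef line bundle and $S(X)=\mathbb C$ [BL, §2.8]. Among Fano manifolds, Höring, Liu and Shao proved it for del Pezzo surfaces, hypersurfaces, and del Pezzo threefolds (general ones in degree 2), by deciding both properties in each case [HLS]. To our knowledge there is no general result, and the problem was open for prime Fano threefolds, for which the bigness of $T_X$ is settled in [HL].

We prove the converse for Fano manifolds with Picard number one whose cotangent bundle contains a hypersurface covered by immersed rational curves (§4). This condition holds as soon as the variety of minimal rational tangents is not dual defective (§2). In §3 we study complete intersections directly. The cases that we cannot treat are listed in §5.

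**Notations.** The base field is $\mathbb C$, and varieties are irreducible. A line bundle on $X$ and its pull-backs to $T^*X$ and $\mathbb PT^*X$ are denoted by the same letter.

## 2. Rational curves in the cotangent bundle

### 2.1. The condition $(*)$

We say that $X$ satisfies $(*)$ if there exist a smooth variety $\Delta$ and a morphism $g:\mathbb P^1\times\Delta\to T^*X$ such that the image of $g$ has codimension 1, and the restrictions $g_w:\mathbb P^1\to T^*X$ ($w\in\Delta$) are immersions. We write $D$ for the closure of the image of $g$.

**Lemma 1.** *If $(*)$ holds, one can choose $g$ to be an immersion, with*
$$g_w^*T_{T^*X}\cong\mathcal O(2)\oplus\mathcal O^{2n-2}\oplus\mathcal O(-2)\qquad\text{for all } w\in\Delta.$$
*The normal bundle of $g$ has degree $-2$ on each curve $\mathbb P^1\times\{w\}$.*

*Proof.* Replacing $\Delta$ by a subvariety, we can assume that $\dim\Delta=2n-2$ and that $dg$ is generically injective along each curve. We get an injective map of sheaves $\mathcal O(2)\oplus\mathcal O^{2n-2}\to g_w^*T_{T^*X}$, so the target has at most one negative summand. The symplectic form makes it self-dual, so it is $\mathcal O(a)\oplus\mathcal O^{2n-2}\oplus\mathcal O(-a)$ with $a>0$. The subbundle $T_{\mathbb P^1}$ lies in $\mathcal O(a)$, hence $a=2$. Then $dg$ is an isomorphism onto $\mathcal O(2)\oplus\mathcal O^{2n-2}$. ∎

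### 2.2. Minimal rational curves

Assume that $X$ is uniruled, and fix a family of minimal rational curves. Their tangent directions at a general point $x$ form the *variety of minimal rational tangents* $\mathcal C_x\subset\mathbb P(T_xX)$. It is *dual defective* if its dual variety is not a hypersurface. The following construction is well known, see [HR, OSW]; it is the basic tool of [HLS, HL, FL].

**Proposition 1.** *If $\mathcal C_x$ is not dual defective, $X$ satisfies $(*)$.*

*Proof.* A general member $\ell:\mathbb P^1\to X$ of the family is an immersion, with $\ell^*T_X\cong\mathcal O(2)\oplus\mathcal O(1)^q\oplus\mathcal O^{n-1-q}$. At $x=\ell(0)$, the positive part is the affine tangent space to $\mathcal C_x$ at $[\ell'(0)]$ [H, Proposition 1.4]. Each section of $\ell^*\Omega^1_X$ lifts $\ell$ to an immersed curve in $T^*X$. The values at $0$ of these sections are the covectors which vanish on the positive part. So our curves cut out on $T_x^*X$ a dense subset of the cone over the dual variety of $\mathcal C_x$. ∎

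### 2.3. Examples

If $X$ is covered by rational curves of anticanonical degree 2, then $\mathcal C_x$ is finite and $(*)$ holds. This is the case for all Fano threefolds with Picard number 1 except $\mathbb P^3$ and the quadric (see [HM]). It is also the case for Fano complete intersections of index 1 or 2, which are covered by conics or by lines [K, V.4].

For a nonlinear complete intersection of index $\ge3$, the variety $\mathcal C_x$ is a smooth nonlinear complete intersection [H, 1.4.2]. It is not dual defective, because the map $\gamma$ of §3.1 is finite.

## 3. Complete intersections

We will use twice the following standard fact.

**Lemma 2.** *Let $\Theta$ be a very ample divisor on $\mathbb PT^*X$, and $\Theta':=K_{\mathbb PT^*X}+(2n+1)\Theta$. Then $T_X$ is pseudo-effective if and only if $H^0(m\zeta+\Theta')\neq0$ for all $m\ge0$.*

*Proof.* If $\zeta$ is pseudo-effective, apply [L, Corollary 11.2.13] to the big divisor $m\zeta+\Theta$. The converse is clear. ∎

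By semicontinuity, it follows that the pseudo-effectivity of $T_X$ is a closed condition in smooth projective families.

**Proposition 2.** *Let $X\subset\mathbb P^N$ be a smooth complete intersection of dimension $n\ge2$ and multidegree $2\le d_1\le\dots\le d_c$.*

1) *If $d_c\ge3$, then $T_X$ is not pseudo-effective.*

2) *The same holds if $X$ is a general intersection of $c\ge3$ quadrics.*

Quadrics have vector fields, and intersections of two quadrics have nonzero symmetric tensors [BEHLV]. So these are the only nonlinear types for which the general member has pseudo-effective tangent bundle. In both parts of the proof we find curves of negative $\zeta$-degree through a general point of $\mathbb PT^*X$.

### 3.1. Proof of 1)

The hypersurface case is [HLS, Theorem 1.4], so we may assume $c\geq2$. Put $H=\mathcal O_X(1)$ and $E=N_X^*(1)=\bigoplus\mathcal O_X(1-d_i)$. The bundle of lines $\mathbb P(E)$ has dimension $N-1$, and a natural map $\gamma$ to the dual projective space. This map is finite, since $E^*$ is ample.

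Let $P$ be a general 3-dimensional space of linear forms. Then $\Gamma:=\gamma^{-1}(\mathbb P(P))$ is a smooth connected curve. A Segre class computation gives
$$\deg\gamma^*\mathcal O(1)_{|\Gamma}=h_n\deg X,\qquad H\cdot\Gamma=h_{n-1}\deg X,$$
where $h_i$ is the complete symmetric function of degree $i$ in $d_1-1,\dots,d_c-1$.

The kernel of the evaluation map $P\otimes\mathcal O_\Gamma\to H$ has rank 2, and contains $\gamma^*\mathcal O(-1)$ as a subbundle. The quotient is a line bundle of degree $\ge(h_n-h_{n-1})\deg X$, which maps to $\Omega^1_X(1)_{|\Gamma}$.

Any nonzero covector at $x\in X$ arises in this way: take for $P$ the span of a conormal form at $x$, a form lifting the covector, and a form which does not vanish at $x$. The variety of pairs $(P,\text{ point of }\gamma^{-1}(\mathbb P(P)))$ is irreducible. Hence for general $P$ our map is nonzero and lifts $\Gamma$ to $\mathbb PT^*X$, and the lifted curves pass through a general point. They satisfy
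$$\zeta\cdot\Gamma\le(2h_{n-1}-h_n)\deg X .$$
This is negative, because $c\ge2$ implies $h_n>(d_c-1)h_{n-1}$. ∎

### 3.2. Proof of 2)

Let $Y\subset\mathbb P^{n+2}$ be a general intersection of two quadrics. By [BEHLV, Theorem and §3], there is a morphism $\Phi:T^*Y\to\mathbb C^n$ whose general fiber is $A\smallsetminus Z$, with $A$ an abelian variety and $\operatorname{codim}Z\ge2$. Its restriction to a general cotangent space is finite.

Let $R\subset Y$ be a general quadric section. We claim that its conormal variety dominates $\mathbb C^n$. Near a general point $(y,\xi)$ of $T^*Y$, the fiber of $\Phi$ is the graph of a 1-form $\sigma$. Let $u=0$ be a local hypersurface through $y$ with $du(y)=\xi$. Its conormal variety is transverse to this graph if, in local coordinates, the bilinear form $(\partial_i\partial_ju-\partial_i\sigma_j)$ is non-degenerate on $\operatorname{Ker}\xi$. This holds for a general 2-jet. Quadrics realize all 2-jets, so the claim follows.

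The double covering $X\to Y$ branched along $R$ is a smooth intersection of three quadrics. A general fiber $A\smallsetminus Z$ contains a covector $\xi_0$ conormal to $R$. Since $\operatorname{codim}Z\ge2$, we can join $\xi_0$ to a general point of this fiber by a complete irreducible curve in $A\smallsetminus Z$. Let $\Gamma$ be the normalization of a component of its inverse image in $X\times_YT^*Y$. Pulling back covectors gives a nonzero section of $\Omega^1_{X|\Gamma}$, which vanishes above $\xi_0$. So $\Gamma$ maps to a curve of negative $\zeta$-degree in $\mathbb PT^*X$, and such curves pass through a general point.

Further double coverings give examples for all $c\ge3$. Indeed, if $\rho:X'\to X$ is finite and surjective, then $T_{X'}\subset\rho^*T_X$, so $T_{X'}$ can be pseudo-effective only if $T_X$ is [BL, Lemma 4]. We conclude by closedness. ∎

## 4. The non-vanishing theorem

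Our main result is the following.

**Theorem.** *Let $X$ be a Fano manifold with Picard number 1 satisfying $(*)$. Then $T_X$ is pseudo-effective if and only if $S(X)\neq\mathbb C$.*

Projective spaces and quadrics have vector fields, so §2 gives:

**Corollary.** *This equivalence holds for every Fano manifold with Picard number 1 whose variety of minimal rational tangents is not dual defective. It holds for all Fano threefolds with Picard number 1, and all smooth Fano complete intersections of dimension $\ge3$.*

(Complete intersections of dimension 2 are covered by [HLS].)

For the rest of this section $X$ is as in the Theorem, $H$ is the ample generator of $\operatorname{Pic}X$, and $U:=T^*X$. We have $\operatorname{Pic}U=\mathbb ZH$, so each divisor on $U$ has a *degree*. Moreover
$$H^0(U,H^k)=\bigoplus_{m\geq0}H^0(\mathbb PT^*X,\,m\zeta+kH).$$
If $T_X$ is pseudo-effective, Lemma 2 shows that this space is infinite-dimensional for some $k$. So the Theorem follows from:

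**Proposition 3.** *If $S(X)=\mathbb C$, the space $H^0(U,H^k)$ is finite-dimensional for every $k$.*

The proof requires three lemmas.

### 4.1. Wronskians

Let $B$ be a smooth variety of dimension $p\ge2$, and $L$ a line bundle on $B$. The bundle of $J$-jets of $L$ has rank $r=\binom{J+p}{p}$. The *Wronskian* of order $J$ of $r$ sections of $L$ is the determinant of their $J$-jets. It is a section of
$$L^r\otimes\omega_B^{\,e},\qquad e=\frac{rJ}{p+1}.$$
If $H^0(B,L)$ generates $J$-jets at some point, there is a nonzero Wronskian of order $J$. Wronskians have been used in this way to relate jets and the canonical class, see for instance [E]. What we need is that they vanish to high order along complete curves.

**Lemma 3.** *Let $\Gamma\subset B$ be a complete curve. For $\varepsilon>0$ small enough the following holds: if $i\ge1$ and $J\ge i/\varepsilon$, any Wronskian of order $J$ of sections of $L^i$ has multiplicity $\ge(\varepsilon J)^{p+1}$ at every point of $\Gamma$.*

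*Proof.* It suffices to consider a general point of $\Gamma$. After blowing up some points we may assume that $\Gamma$ is smooth. A section vanishing to order $a$ along $\Gamma$ has a leading term in $H^0(\Gamma,\mathsf S^aN_\Gamma^*\otimes L^i)$. Embed $N^*_\Gamma$ in a sum of $p-1$ line bundles. We find a constant $\beta$ such that, for all integers $T\geq1$, the sections of $L^i$ vanishing to order $\ge2T$ along $\Gamma$ form a subspace of codimension $\le\beta T^{p-1}(T+i)$.

Put $c=1/(4(p-1)!)$, and take $\varepsilon\le c$ with $3\beta\varepsilon\le c$. Let $T=\lceil\varepsilon J\rceil$. Then $T\le J/2$ and $T+i\le3\varepsilon J$. After a change of basis, we can assume that all our sections $F_s$, except at most $cJT^{p-1}$ of them, vanish to order $\ge2T$ along $\Gamma$.

Choose local coordinates $(z,w_1,\dots,w_{p-1})$ with $\Gamma=\{w=0\}$. The Wronskian is $\det(\partial_z^a\partial_w^\alpha F_s)$, the rows being indexed by the $(a,\alpha)$ with $a+|\alpha|\le J$. At least $2cJT^{p-1}$ rows have $|\alpha|\le T$. So each term in the expansion of the determinant has at least $cJT^{p-1}$ factors vanishing to order $\ge T$ along $\Gamma$. Finally $cJT^p\ge(\varepsilon J)^{p+1}$. ∎

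### 4.2. Separation of jets

Call a vector subspace of $\mathbb C(U)$ *bounded* if it is contained in $H^0(U,\mathcal O(G))$ for some divisor $G$. A differential operator with rational coefficients maps bounded subspaces to bounded subspaces.

Suppose that there exists an infinite-dimensional bounded subspace $V$. Choose it so that the field $\mathbb K$ it generates has the smallest possible transcendence degree $p\geq1$. We may assume $1\in V$.

Let $G$ be the smallest divisor with $V\subset H^0(U,\mathcal O(G))$, so that $V$ is a linear system without fixed component. Let $V_0\subset V$ be a finite-dimensional subspace which contains $1$, generates $\mathbb K$, and has the same base ideal as $V$. It defines a rational map $\varphi:U\dashrightarrow\mathbb P^M$. By flattening [RG, 5.2.2] and resolution of singularities, $\varphi$ factors as
$$U\xleftarrow{\ \mu\ }\tilde U\xrightarrow{\ f\ }B\longrightarrow\mathbb P^M,$$
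where $\mu$ is a projective birational morphism, $B$ is smooth and quasi-projective with function field $\mathbb K$, and $f$ is flat and surjective.

Let $L$ be the pull-back of $\mathcal O(1)$ to $B$. The elements of $V$ are regular sections of $f^*L$. By faithful flatness, $V\subset H^0(B,L)$.

**Lemma 4.** *For each $j\geq1$ there exists $i\ge1$ such that $H^0(B,L^i)$ generates $ij$-jets at some point.*

The proof uses the differentiation method of [EKL], which produces fibrations as in [HK, AI].

*Proof.* Let $B_0\subset B$ be an affine open subset on which the section $1$ does not vanish, so that $V\subset\mathcal O(B_0)$. For $x\in B_0$, let $V(x,j)\subset V$ be the subspace of functions vanishing to order $\ge j$ at $x$. It has finite codimension. We will prove:

> (1) For $x$ very general and all $j\geq 1$, the point $x$ is isolated in the zero locus of $V(x,j)$.

This implies the Lemma. Indeed, choose a finite-dimensional $V_1$ with $V_0\subset V_1\subset V$, such that $x$ is isolated in the zero locus of $V_1\cap V(x,j+1)$. Let $B_1$ be the closure of the image of $B$ under the map defined by $V_1$. The map $B\to B_1$ is a local isomorphism at $x$. For any irreducible curve of $B_1$ through $x$, there is a hyperplane section with multiplicity $\ge j+1$ at $x$ which does not contain it. So the Seshadri constant of $\mathcal O_{B_1}(1)$ at $x$ is $\ge j+1$. By [L, Theorem 5.1.17], $\mathcal O_{B_1}(i)$ generates $ij$-jets at $x$ for $i\gg0$.

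To prove (1), let $\mathcal V_j\subset\mathcal O(B_0)\otimes V$ be the space of functions $F(x,y)$ vanishing to order $\ge j$ along the diagonal. Let $Z_j\subset B_0\times B_0$ be its zero locus; the $Z_j$ form an increasing sequence. For $x$ general, $V(x,j)$ consists of the functions $F(x,\cdot)$ with $F\in\mathcal V_j$, so its zero locus is the fiber $Z_{j,x}$.

Suppose that (1) fails. Then some $Z_a$ has a component $Y$ which strictly contains the diagonal. Choose $a$ and $Y$ with $\dim Y=p+q$ maximal. We have $q\geq1$, and $Y$ is also a component of $Z_{2a}$.

Differentiation with respect to $x$ maps $\mathcal V_j$ into $\mathcal V_{j-1}$. So if $F\in\mathcal V_{2a}$, its $x$-derivatives of order $\le a$ vanish on $Y$. Since $Y$ dominates the second factor, $F$ has multiplicity $\ge a$ along $Y$. For $(x,y)$ general in $Y$ we thus have $V(x,2a)\subset V(y,a)$, hence
$$Y_y\subset Z_{a,y}\subset Z_{2a,x}.$$
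Near $y$, the set $Z_{2a,x}$ coincides with $Y_x$, which is smooth of dimension $q$ there. Since $Y_y$ has dimension $\geq q$ at $y$, the sets $Y_y$ and $Y_x$ have the same germ at $y$.

It follows that for $x$ general, $Y_x$ has a unique component $\Lambda_x$ through $x$, and that $\Lambda_y=\Lambda_x$ for $y$ general in $\Lambda_x$. So the $\Lambda_x$ are the general fibers of a rational map, namely the map $x\mapsto[\overline{\Lambda}_x]$ to a Chow variety. Let $\mathbb K'\subset\mathbb K$ be the corresponding subfield. It is algebraically closed in $\mathbb K$, of transcendence degree $p-q$.

By the Wronskian criterion, elements $F_1,\dots,F_l$ of $\mathbb K$ are linearly independent over $\mathbb K'$ if and only if there are $\mathbb K'$-linear differential operators $\delta_1,\dots,\delta_l$ on $\mathbb K$ with $\det(\delta_sF_t)\neq0$. In that case they remain independent on a general fiber. Since $V(x,a)$ vanishes on $\Lambda_x$, the $\mathbb K'$-span of $V$ has a finite basis $F_1,\dots,F_l$.

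We can normalize the $\delta_s$ so that $(\delta_sF_t)$ is the identity matrix. Then $\delta_s(V)\subset\mathbb K'$, and $F=\sum\delta_s(F)F_s$ for all $F\in V$. So one of the spaces $\delta_s(V)$ is infinite-dimensional. It is bounded, because derivations of $\mathbb K$ extend to $\mathbb C(U)$. This contradicts the minimality of $p$. ∎

### 4.3. The conormal bundle of the fibration

Keep the above notations, and let $k=\deg G$. The map $\mu$ is an isomorphism outside a subset of codimension $\ge2$ of $U$. On this open set $f^*\omega_B$ is a subsheaf of $\Omega^p_U$. Its saturation is a line bundle $H^\nu$, for some $\nu\in\mathbb Z$.

**Lemma 5.** *If $k>0$, then $\nu\le0$.*

*Proof.* Assume $\nu>0$. The inclusion $H^\nu\subset\Omega^p_U$ gives a section $\eta$ of $\Omega^p_U\otimes H^{-\nu}$, whose zero locus has codimension $\ge2$. The kernel of $\eta$ is the foliation $\mathcal F$ tangent to the fibers of $\varphi$. It is regular where $\eta\ne0$.

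Let $G_1,G_2$ be two members of the linear system $V$ which have no common component and do not contain $D$. Let $u_1,u_2$ be local equations for them, in the same trivialization. A local section $v$ of $\mathcal F$ kills $u_1/u_2$, hence
$$v(u_1)\in(u_1),\qquad v(u_2)\in(u_2).\tag{2}$$

*Restriction to the curves.* Take $g$ as in Lemma 1. Let $w\in\Delta$ be general, and $C=\mathbb P^1\times\{w\}$. Near a point of $C$, we identify $\mathbb P^1\times\Delta$ with a smooth hypersurface $t=0$ in $U$. We have
$$g_w^*\Omega^1_U=\mathcal O(2)\oplus\mathcal O^{2n-2}\oplus\mathcal O(-2).$$
Here $\mathcal O(2)$ is the conormal bundle of the hypersurface, and $\mathcal O(2)\oplus\mathcal O^{2n-2}$ is the annihilator of $T_C$. The positive part of $g_w^*\Omega^p_U$ is $\mathcal O(2)\otimes\bigwedge^{p-1}\mathcal O^{2n-2}$.

Since the fibers of $U\to X$ are affine, $H\cdot C\ge1$. So $g_w^*\eta$, which is nonzero, takes its values in this positive part, and its components are sections of a line bundle of degree $2-\nu H\cdot C\le1$. We conclude that $\mathcal F$ is tangent to the hypersurface $t=0$, that $C$ is tangent to $\mathcal F$, and that $g_w^*\eta$ has at most one zero, which is simple.

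The divisors $G_1,G_2$ do not contain $C$, and they meet it since $k>0$. By (2), they cannot meet it at a regular point of $\mathcal F$. So $g_w^*\eta$ has exactly one zero $s$, and both $G_1$ and $G_2$ pass through $s$. As $w$ varies, these zeros form a local section $\Sigma$ of $\mathbb P^1\times\Delta\to\Delta$.

*A residue.* By means of a local volume form, view $\eta$ near $s$ as a polyvector field. Along $C$ it has the form $z\,\partial_z\wedge e_2\wedge\dots\wedge e_{2n-p}$, where $z$ is a coordinate on $C$ centered at $s$, and $\partial_z,e_2,\dots$ are pointwise independent. Contracting it with a suitable form of degree $2n-p-1$, we obtain a section $v$ of $\mathcal F$ near $s$, which vanishes on $\Sigma$ and restricts to $z\partial_z$ on $C$. Write $v(t)=\lambda t$.

We compute $\lambda(s)$ as in the Camacho–Sad formula [CS]. For a local section $v'$ of $\mathcal F$ tangent to $C$, put $\nabla_{v'}dt=(v'(t)/t)\,dt$. On $C\smallsetminus\{s\}$ this depends only on $v'_{|C}$, because there $\mathcal F$ is a subbundle tangent to $t=0$. So it defines a holomorphic connection on the conormal bundle $\mathcal O(2)$ over $C\smallsetminus\{s\}$. At $s$ this connection has a simple pole, with residue $\lambda(s)$. The residue theorem gives $\lambda(s)=-2$. Thus the linear part of $v$ at $s$ has eigenvalues $1,-2,0,\dots,0$.

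*Normal form.* Let $v_0$ be the semisimple part of the derivation $v$ of $\widehat{\mathcal O}_{U,s}$. In suitable formal coordinates $(z,t,y)$ we have
$$v_0=z\partial_z-2t\partial_t .$$
An ideal which is stable under $v$ is stable under $v_0$, so it contains the $v_0$-homogeneous components of its elements. Applied to the ideal of $C$, this gives $C=\{t=y=0\}$.

Let $u$ be $u_1$ or $u_2$, and let $a\ge1$ be the order of $u_{|C}$ at $s$. By (2), the component $u^{(a)}$ of weight $a$ is a multiple of $u$. Restricting to $C$ shows that the factor is a unit. Every monomial $z^\alpha t^\beta y^\gamma$ of weight $\alpha-2\beta=a$ is divisible by $z$. Hence $z$ divides both $u_1$ and $u_2$. This is impossible, since $G_1\cap G_2$ has codimension 2. ∎

### 4.4. Proof of Proposition 3

Assume $S(X)=\mathbb C$. Then $H^0(U,H^{-a})=0$ for $a>0$: if $F$ were a nonzero section, the space $F^i\cdot H^0(X,H^{ai})\subset S(X)$ would have dimension $>1$ for $i\gg0$. Sections of $H^0=\mathcal O_U$ are constant. Therefore

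> (3) every nonzero effective divisor on $U$ has degree $\ge1$.

Suppose that the Proposition is false. Then $\mathbb C(U)$ contains an infinite-dimensional bounded subspace, and we can use the construction of §4.2. By (3) we have $k>0$, so $\nu\le0$ by Lemma 5.

Let $C=g_w(\mathbb P^1)$ be any curve of our family. Every member of the linear system $V_0$ meets $C$, so its strict transform meets $\mu^{-1}(C)$. Hence the image of $\mu^{-1}(C)$ in $\mathbb P^M$ meets every hyperplane, and $f(\mu^{-1}(C))$ is not a point. This set is complete, and connected by Zariski's main theorem. So each of its points lies on a complete curve of $B$.

Thus for $y$ general in $D$, there is a complete curve $\Gamma_y\subset B$ through $f(y)$. In particular $p\ge2$, since otherwise $B$ would be complete and $V$ finite-dimensional. Since $\mathbb C$ is uncountable, there is an $\varepsilon>0$ for which Lemma 3 applies to $\Gamma_y$ for a Zariski dense set of points $y\in D$.

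Fix an integer $j\ge1/\varepsilon$. Take $i$ as in Lemma 4, and put $J=ij$. There is a nonzero Wronskian
$$W\in H^0(B,L^{ir}\otimes\omega_B^{\,e})$$
of order $J$. Its pull-back is a nonzero section of $H^{ikr+\nu e}$ on $U$. It has multiplicity $\ge(\varepsilon J)^{p+1}$ at a dense set of points of $D$, hence along $D$. Using (3), then $\nu\le0$ and $r\le(2J)^p$, we get
$$(\varepsilon J)^{p+1}\le ikr+\nu e\le\frac{kJ}{j}\,(2J)^p .$$
This means $j\,\varepsilon^{p+1}\le2^pk$, which is false for $j$ large. ∎

## 5. The remaining cases

Our results suggest the following statement, which we do not prove in general.

**Conjecture.** *A Fano manifold $X$ with pseudo-effective tangent bundle satisfies $S(X)\ne\mathbb C$.*

*Remarks.* 1) For Picard number 1, a counterexample would have a dual defective variety of minimal rational tangents. The curves of §2.2 then cover a locus of codimension $\geq2$ in $T^*X$, and the vanishing of the Wronskian along it gives no bound on degrees. We say nothing about higher Picard number.

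2) Proposition 2 leaves out some special intersections of three or more quadrics. For those which are Fano, the Theorem shows that $T_X$ is pseudo-effective only if $S(X)\ne\mathbb C$. We do not know whether this ever happens.
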